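\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}

\begin{document}

\title[A short proof of the Liao--Rams theorem]{A short proof of the Liao--Rams theorem on inhomogeneous Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an irrational $\al$ and a monotone error function $\varphi$, Liao and Rams gave optimal bounds, in terms of the Diophantine type of $\al$, for the Hausdorff dimension of the set of $y$ such that $\|n\al-y\|<\varphi(n)$ infinitely often. We prove their theorem from one counting inequality and one sequence of nested intervals. No Cantor set is constructed, and no earlier dimension theorem is used.
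\end{abstract}

\subjclass[2020]{Primary 11J83; Secondary 28A78, 28A80}
\keywords{Inhomogeneous Diophantine approximation, Hausdorff dimension}

\maketitle

\section{Introduction}

Fix an irrational number $\al$, and write $\|x\|$ for the distance from $x$ to $\Z$. By classical work of Minkowski and Khintchine, the sequence $n\al$ comes within $O(1/n)$ of any given point modulo one infinitely often. To study faster approximation, take a non-increasing function $\varphi:\N\to(0,\infty)$ tending to zero, and put
\[
E_\varphi(\al):=\{y\in\R:\ \|n\al-y\|<\varphi(n)\text{ for infinitely many }n\in\N\}.
\]
The decay of $\varphi$ is measured by the two exponents
\[
u_\varphi:=\limsup_{n\to\infty}\frac{\log n}{-\log\varphi(n)},\qquad
l_\varphi:=\liminf_{n\to\infty}\frac{\log n}{-\log\varphi(n)}.
\]

For $\varphi(n)=n^{-\gamma}$ with $\gamma\ge1$, the Hausdorff dimension $\dim_H E_\varphi(\al)$ is $1/\gamma$. This was found in 2003 by Bugeaud \cite{Bu} and by Schmeling and Troubetzkoy \cite{ST}. In 2006, Fan and Wu \cite{FW} showed that for other error functions the dimension can be smaller than $u_\varphi$. Xu then obtained a lower bound involving the convergents $p_k/q_k$ of $\al$ (see \cite[Theorem 1.1]{LR}).

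\begin{thm}[Xu]\label{Xu}
For every irrational $\al$,
\[
\dim_H E_\varphi(\al)\ge\min\Big\{1,\ \limsup_{k\to\infty}\frac{\log q_k}{-\log\varphi(q_k)}\Big\}.
\]
\end{thm}

The Diophantine type of $\al$ is
\[
\beta:=\sup\{\theta>0:\ \liminf_{n\to\infty}n^\theta\|n\al\|=0\}\in[1,\infty].
\]
Our purpose is to give a short proof of the main theorem of \cite{LR}.

\begin{thm}[Liao--Rams]\label{main}
If $\al$ has Diophantine type $\beta$, then
\[
\min\Big\{1,\ u_\varphi,\ \max\Big\{l_\varphi,\frac{1+u_\varphi}{1+\beta}\Big\}\Big\}
\le\dim_H E_\varphi(\al)\le u_\varphi .
\]
\end{thm}

The fraction is read as $0$ when $\beta=\infty$. The truncation at $1$, which matters only when $u_\varphi>1$, is left implicit in \cite{LR}.

Liao and Rams also showed that neither bound can be improved. For completeness we verify this in the last section, which plays no part in the proof of Theorem \ref{main}.

\begin{thm}[Liao--Rams]\label{sharp}
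Let $0\le l<u\le1$.
\begin{enumerate}
\item[(i)] If $\al$ has type $\beta>1/u$, then some $\varphi$ with $l_\varphi=l$ and $u_\varphi=u$ satisfies $\dim_H E_\varphi(\al)=\max\{l,(1+u)/(1+\beta)\}$.
\item[(ii)] Some $\varphi$ with $l_\varphi=l$ and $u_\varphi=u$ satisfies $\dim_H E_\varphi(\al)=u$ for all $\al$ of finite type.
\end{enumerate}
\end{thm}

The original proof of Theorem \ref{main} describes the orbit by the three distance theorem and builds a Cantor set carrying a measure. It estimates that measure in two cases and over several ranges of scales, and then optimizes over two parameters. The bound $l_\varphi$ is taken from \cite{Bu,ST}. Kim, Rams and Wang \cite{KRW} later found an exact formula for the dimension and deduced Theorem \ref{main} from it, but their proof depends on the same Cantor set estimate. Recently Kim and Neckrasov \cite{KN} obtained measure and dimension results with $\al$ replaced by an arbitrary real matrix.

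We argue from a cover instead. Given a cover that is too small, we find a single point of $E_\varphi(\al)$ that it misses (Proposition \ref{crit}). This needs only an upper bound for the number of points $n\al$ in an interval (Lemma \ref{count}). That bound holds for every convergent, and the two lower bounds in Theorem \ref{main} come from two choices of the convergent.

Lemma \ref{count} is the classical block argument used to bound the discrepancy of $(n\al)$; see \cite[Chapter 2, \S3]{KuN}. As a statement, Proposition \ref{crit} is a variant of the Frostman type lemma of Persson and Reeve \cite{PR}, which is formulated with Riesz energies and Falconer's classes of sets with large intersections. Related criteria, based on Hausdorff content, are due to Eriksson-Bique \cite{EB} and He \cite{He}. What we contribute is the direct proof of the proposition, modelled on the bisection proof of the Heine--Borel theorem, and the choice of convergent in Section \ref{sec:main}, which removes the case analysis and the optimization. None of the results just cited is used below.

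\section{Dimension from counting}

In this section we prove the counting inequality and the dimension criterion, and deduce Theorem \ref{Xu}.

Since $E_\varphi(\al)$ is $1$-periodic, we regard it as a subset of $\T=\R/\Z$. Lebesgue measure is denoted by $|\cdot|$, and $\T$ itself counts as an arc. Recall that $p_k$ and $q_k$ are coprime, that $1=q_0\le q_1<q_2<\cdots$, and that
\begin{equation}\label{cf}
\|q_k\al\|\le|q_k\al-p_k|<1/q_{k+1}.
\end{equation}
For $m\in\N$ and an arc $I$, let
\[
\nu_m(I):=\frac1m\,\#\{1\le n\le m:\ n\al\in I\}.
\]

\begin{lem}\label{count}
For every convergent $p/q$ of $\al$, every $m\in\N$ and every arc $I$,
\[
\nu_m(I)\le |I|+\frac3q+\frac3m+\frac{q|I|}m .
\]
\end{lem}

\begin{proof}
Consider a block of $q$ consecutive integers $a+1,\dots,a+q$. By \eqref{cf}, the point $(a+j)\al$ is within $1/q$ of $a\al+jp/q$ for $1\le j\le q$. The latter $q$ points are equally spaced on $\T$, so at most $q|I|+3$ of them are within $1/q$ of $I$. Since $\{1,\dots,m\}$ is covered by at most $m/q+1$ blocks, we get $m\nu_m(I)\le(m/q+1)(q|I|+3)$.
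\end{proof}

Letting $m\to\infty$ and then $q\to\infty$, both for $I$ and for its complement, we recover the equidistribution of $(n\al)$:
\begin{equation}\label{equi}
\lim_{m\to\infty}\nu_m(I)=|I|\quad\text{for every arc }I.
\end{equation}

\begin{prop}\label{crit}
Let $0<s<1$ and $C>0$. Suppose that for infinitely many $m$,
\begin{equation}\label{hyp}
\nu_m(I)\le C|I|^s\quad\text{for all arcs $I$ with }|I|\ge\varphi(m).
\end{equation}
Then $\dim_H E_\varphi(\al)\ge s$.
\end{prop}

\begin{proof}
Throughout, $m$ runs through the integers satisfying \eqref{hyp} and $\varphi(m)<1$. Let $B_{n,m}$ be the closed arc with centre $n\al$ and length $\varphi(m)$.

Assume that $\dim_H E_\varphi(\al)<s$. Then $E_\varphi(\al)$ is covered by countably many open arcs $I_j$ with $\sum_j|I_j|^s<1$. Call a closed arc $J$ \emph{free} if
\[
\sum_j|I_j\cap J|<|J|.
\]
The circle $\T$ is free, because $|I_j|\le|I_j|^s$. No free arc is contained in one of the $I_j$.

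\smallskip
\noindent{\bf Claim.} \emph{If $J$ is free and $N\in\N$, then $J$ contains a free arc $B_{n,m}$ with $N<n\le m$.}
\smallskip

Let $A_m:=\{n:\ N<n\le m,\ B_{n,m}\subset J\}$, and for an arc $I$ put
\[
\mu_m(I):=\frac1m\sum_{n\in A_m}\frac{|I\cap B_{n,m}|}{\varphi(m)}.
\]
For each fixed arc $I$ of positive length we have
\begin{equation}\label{two}
\lim_{m\to\infty}\mu_m(I)=|I\cap J|\qquad\text{and}\qquad \mu_m(I)\le2C|I|^s\ \text{ for all }m.
\end{equation}

To see the limit, discard the $n\le N$ and the $n\le m$ for which $n\al$ is within $\varphi(m)$ of an endpoint of $I$ or $J$. By \eqref{equi}, these are $o(m)$ indices. Every other $n\le m$ contributes $1$ to the sum if $n\al\in I\cap J$, and nothing otherwise. So the limit follows from \eqref{equi}.

To see the inequality, let $\rho:=\max\{|I|,\varphi(m)\}$. Each term of the sum is at most $|I|/\rho$. The centres of the $B_{n,m}$ that meet $I$ lie in an arc of length $\min\{2\rho,1\}$, so by \eqref{hyp} at most $2Cm\rho^s$ terms are non-zero. Hence $\mu_m(I)\le2C\rho^{s-1}|I|\le2C|I|^s$.

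Since $\sum_j|I_j|^s<\infty$, \eqref{two} and dominated convergence give
\[
\lim_{m\to\infty}\sum_j\mu_m(I_j)=\sum_j|I_j\cap J|<|J|=\lim_{m\to\infty}\mu_m(\T).
\]
Thus $\sum_j\mu_m(I_j)<\mu_m(\T)$ for large $m$, that is,
\[
\sum_{n\in A_m}\sum_j|I_j\cap B_{n,m}|<\sum_{n\in A_m}|B_{n,m}|.
\]
So $B_{n,m}$ is free for some $n\in A_m$, and the claim is proved.

\smallskip
Starting from $\T$, the claim yields nested free arcs $B_{n_1,m_1}\supset B_{n_2,m_2}\supset\cdots$ with $n_1<n_2<\cdots$ and $n_i\le m_i$. They shrink to a point $y$, and
\[
\|n_i\al-y\|\le\varphi(m_i)/2<\varphi(n_i)\quad\text{for all }i.
\]
Hence $y\in E_\varphi(\al)$, so $y$ lies in some $I_j$. As $I_j$ is open, it contains the free arc $B_{n_i,m_i}$ for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Xu}]
Let $s>0$ be smaller than the asserted bound. Then $1/m\le\varphi(m)^s$ for infinitely many $m$ of the form $q_k$. For such $m$ and $|I|\ge\varphi(m)$, Lemma \ref{count} with $q=m$ gives
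\[
\nu_m(I)\le2|I|+6/m\le8|I|^s.
\]
By Proposition \ref{crit}, $\dim_H E_\varphi(\al)\ge s$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\noindent{\it Upper bound.}
If $u_\varphi<v<s$, then $\varphi(n)\le n^{-1/v}$ for large $n$, so $\sum_n\varphi(n)^s<\infty$. For every $N$, the arcs with centres $n\al$ and radii $\varphi(n)$, $n\ge N$, cover $E_\varphi(\al)$. Hence $\dim_H E_\varphi(\al)\le s$.

\medskip
\noindent{\it Lower bound.}
Theorem \ref{Xu} gives $\dim_H E_\varphi(\al)\ge\min\{1,l_\varphi\}$. It remains to prove $\dim_H E_\varphi(\al)\ge s$ when $\beta<\infty$ and
\[
0<s<\min\Big\{1,\ u_\varphi,\ \frac{1+u_\varphi}{1+\beta}\Big\}.
\]
Choose $v\in(s,u_\varphi)$ and $b>\beta$ with
\begin{equation}\label{exp}
s(1+b)\le1+v.
\end{equation}
Since $b>\beta$, there is $c>0$ such that $\|n\al\|\ge cn^{-b}$ for all $n\in\N$. Since $v<u_\varphi$, there are infinitely many $m$ with $1/m\le\varphi(m)^v$.

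Take such an $m$ and an arc $I$ of length $t\ge\varphi(m)$, so that $1/m\le t^v$. Choose $k$ with $q_k\le t^{-s}<q_{k+1}$. By \eqref{cf},
\[
t^{-s}<q_{k+1}<\|q_k\al\|^{-1}\le c^{-1}q_k^{\,b}\le c^{-1}t^{-sb}.
\]
Lemma \ref{count} with $q=q_{k+1}$, followed by \eqref{exp}, now gives
\[
\nu_m(I)\le t+3t^s+3t^v+c^{-1}t^{1+v-sb}\le(7+c^{-1})\,t^s .
\]
Proposition \ref{crit} completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}

The examples below are adapted from \cite[Section 4]{LR}. We use the standard facts that $q_k$ grows at least exponentially and that $\beta=\limsup_k\log q_{k+1}/\log q_k$.

Put $\psi(n):=n^{-1/l}$ if $l>0$, and $\psi(n):=n^{-n/u}$ if $l=0$. Then $l_\psi=u_\psi=l$. In both examples $\varphi$ will satisfy
\begin{equation}\label{between}
\psi(n)\le\varphi(n)\le n^{-1/u},
\end{equation}
with equality infinitely often on each side. This gives $l_\varphi=l$ and $u_\varphi=u$.

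\medskip
\noindent{\bf Part (i).}
Choose $k_i\to\infty$ with $\log q_{k_i+1}/\log q_{k_i}\to\beta$. Set $m_0:=0$ and, for $i\ge1$,
\[
m_i:=\big\lfloor(q_{k_i}q_{k_i+1})^{u/(1+u)}\big\rfloor,\qquad r_i:=m_i^{-1/u}.
\]
After passing to a subsequence, $m_i$ is increasing and $r_{i+1}\le\psi(m_i+1)$. Define $\varphi(n):=\max\{\psi(n),r_i\}$ for $m_{i-1}<n\le m_i$. Then \eqref{between} holds, with equality on the left at $n=m_i+1$ and on the right at $n=m_i$.

By \eqref{cf}, each $n\al$ with $n\le m_i$ is within $m_i/(q_{k_i}q_{k_i+1})\le r_i$ of a multiple of $1/q_{k_i}$. So each point of $E_\varphi(\al)\setminus E_\psi(\al)$ lies, for infinitely many $i$, in one of the $q_{k_i}$ arcs of radius $2r_i$ centred at these multiples. Since
\[
\frac{\log q_{k_i}}{-\log r_i}\to\frac{1+u}{1+\beta},
\]
the series $\sum_i q_{k_i}r_i^s$ converges for every $s>(1+u)/(1+\beta)$. Together with $\dim_H E_\psi(\al)\le l$, this gives
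\[
\dim_H E_\varphi(\al)\le\max\Big\{l,\frac{1+u}{1+\beta}\Big\}.
\]
The right side is less than $u$ because $\beta>1/u$, so Theorem \ref{main} gives equality.

\medskip
\noindent{\bf Part (ii).}
Let $n_1:=1$. Given $n_i$, put $a_i:=\psi(n_i)^{-u}\ge n_i$ and choose an integer $n_{i+1}>a_i^{\,i}$. Define $\varphi(n):=\min\{n^{-1/u},\psi(n_i)\}$ for $n_i\le n<n_{i+1}$. Then \eqref{between} holds, with equality on the left at $n=n_i$ and on the right for $a_i\le n\le a_i^{\,i}$.

If $\beta<\infty$, then $q_{k+1}\le q_k^{\beta+1}$ for large $k$, so $[a_i,a_i^{\,i}]$ contains some $q_k$ for every large $i$. Theorem \ref{Xu} and the upper bound of Theorem \ref{main} give $\dim_H E_\varphi(\al)=u$. \qed

\end{document}
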